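\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gap}{gap}
\newcommand{\one}{\mathbf{1}}

\title[Short proofs of abstract Wegner estimates]{Short proofs of some abstract Wegner estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Sabri's abstract Wegner estimates for operators with correlated coupling constants. The two estimates in separable Hilbert spaces, including the one without a covering condition, follow with better constants from a single fact: a set in which no point exceeds another by more than $\eta$ in every coordinate has small probability. The finite dimensional estimate follows by factoring a determinant. Its constant needs a correction at weak coupling, which we supply.
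\end{abstract}

\maketitle

\section{Introduction}

\textbf{Background.} A Wegner estimate \cite{W} bounds the expected number of eigenvalues that a random operator has in an interval. In \cite{Sab}, Sabri proved three such bounds in an abstract setting, with no independence or density assumption on the coupling constants, and applied them to Anderson models and quantum graphs. The one he singles out, \cite[Theorem 2.4]{Sab}, holds at negative energies in any separable Hilbert space and requires no covering condition. We regard it as the main theorem, and we also prove the other two.

The proof in \cite{Sab}, which is the only one we know, builds on Stollmann's lemma \cite{Sto00} and follows an eigenvalue along the diagonal of the parameter space. Without covering, the useful direction is radial rather than diagonal. The argument therefore passes to logarithmic variables, transports the conditional distributions, and establishes a version of Stollmann's lemma with cutoffs and exponential growth. Configurations near the boundary are estimated separately, and measurability is proved by an induction on the number of variables; see \cite[Lemmas 4.1, 4.3, 4.4 and 5.2]{Sab}.

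\textbf{Results.} We instead compare two \emph{arbitrary} configurations at which the $n$th eigenvalue lies in the interval. By min-max, one cannot be much larger than the other in all coordinates at once. Any set with this property has small probability (Lemma~\ref{lem:peel}). No path between the configurations has to be chosen, so the change of variables, the growth conditions and the boundary terms all disappear. The same lemma gives measurability in a few lines. The complete proof of the main theorem consists of Sections~\ref{sub:peel} and~\ref{sub:proof4}.

Our theorems are stated in Section~\ref{sec:abs} and carry the same numbers as their counterparts in \cite{Sab}. Theorems~\ref{thm:cover} and~\ref{thm:main} have the same hypotheses as there and stronger conclusions. For Theorem~\ref{thm:finite} we need neither the trace decomposition of \cite{Sab} nor the spectral averaging theorem quoted there. Section~\ref{sec:app} records two applications, and the appendix contains examples and a comparison of constants.

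\textbf{Notations.} Throughout, $\mathcal{I}$ is countable, $\mathcal{B}\subseteq\R$ is Borel, and $\prob$ is a probability measure on the product $\sigma$-algebra $\mathfrak{F}$ of $\Omega=\mathcal{B}^{\mathcal{I}}$. We write $\mathfrak{F}_{\prob}$ for the completion of $\mathfrak{F}$ and $\overline{\expect}$ for the corresponding expectation. Let $\mu_{\hat\omega_\alpha}$ be a regular conditional distribution of $\omega_\alpha$ given $\hat\omega_\alpha:=(\omega_\beta)_{\beta\ne\alpha}$. Thus, for measurable $F\ge0$,
\begin{equation}\label{eq:cond}
\expect\{F\}=\expect\Big\{\int F(t,\hat\omega_\alpha)\,\dd\mu_{\hat\omega_\alpha}(t)\Big\}\,;
\end{equation}
see \cite[Section 10.2]{Dud}. For a non-empty finite set $\mathcal{I}_F\subseteq\mathcal{I}$ and $\varepsilon\ge0$, put
\[
s(\mu,\varepsilon):=\sup_{E\in\R}\mu(E,E+\varepsilon),\qquad
s_F(\prob,\varepsilon):=\max_{\alpha\in\mathcal{I}_F}\expect\{s(\mu_{\hat\omega_\alpha},\varepsilon)\}\,.
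\]
By Fatou's lemma, $\mu(E,E+\varepsilon)$ is lower semicontinuous in $E$. The supremum may thus be taken over rational $E$, and the last integrand is measurable.

\section{Abstract Theorems}\label{sec:abs}

\subsection{Finite dimensional Hilbert spaces}
We group Hypotheses (A) and (B) of \cite{Sab} in one list.

\subsection*{Hypotheses (A)}
\begin{enumerate}[1)]
\item $H(\omega)=H_1+\sum_{\alpha\in\mathcal{I}_F}\omega_\alpha U_\alpha$ acts on a finite dimensional Hilbert space, with $H_1$ self-adjoint and $0\le U_\alpha\le C_U$.
\item $I$ is an interval with $0<|I|<\infty$. For some $\gamma>0$, the operator $W:=\sum_{\alpha\in\mathcal{I}_F}U_\alpha$ satisfies almost surely
\[
\chi_I(H(\omega))\,W\,\chi_I(H(\omega))\ge\gamma\,\chi_I(H(\omega))\,.
\]
\item An orthonormal basis $\{e_j\}$ is given. For each $j$, at most $C_{\mathrm{fin}}$ indices $\alpha$ have $U_\alpha e_j\neq0$, and $J_{\mathrm{eff}}$ is the set of $j$ for which at least one does.
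\end{enumerate}

The estimate rests on the following form of spectral averaging, proved in Section~\ref{sub:proof1}.

\begin{prp}\label{prp:av}
Let $A$ and $B\ge0$ be Hermitian matrices, $\mu$ a probability measure on $\R$, $\varepsilon>0$, and $I$ an interval with $|I|\le\varepsilon$. Then
\[
\int\tr[B\chi_I(A+tB)]\,\dd\mu(t)\le(\pi+2\|B\|)\cdot\rank B\cdot s(\mu,\varepsilon)\,.
\]
\end{prp}

\begin{thm}\label{thm:finite}
Under Hypotheses \emph{(A)}, the function $\tr[\chi_I(H(\omega))]$ is measurable and
\[
\expect\{\tr[\chi_I(H(\omega))]\}\le(\pi+2C_U)\,\gamma^{-1}C_{\mathrm{fin}}\cdot|J_{\mathrm{eff}}|\cdot s_F(\prob,|I|)\,.
\]
\end{thm}

The constant stated in \cite[Theorem 2.2]{Sab} is $6\gamma^{-2}C_U^2C_{\mathrm{fin}}^2$. Theorem~\ref{thm:finite} implies that bound whenever $C_U\ge\pi/4$, in particular under the normalization $C_U\ge1$. Some normalization is necessary, since the bound of \cite{Sab} can fail for every $C_U<1/6$. Both claims are checked in Section~\ref{sub:const}.

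Spectral averaging for general measures was established in \cite{CHK} and \cite{Sto10}, for individual matrix elements and in arbitrary Hilbert spaces; see also \cite{CH} for Lebesgue measure. The comparison with a Poisson kernel is classical in this subject. So is the idea of viewing the trace as a derivative in $t$, for which see \cite{Sim}. For matrices, these two ideas reduce the problem to locating the zeros of a polynomial.

\subsection{Separable Hilbert spaces}
The next hypotheses are those of \cite{Sab}, and we keep their labels.

\subsection*{Hypotheses (C)}
\begin{enumerate}[1)]
\item $\Omega=\mathcal{C}^{\mathcal{I}}$ for an interval $\mathcal{C}$, and $s_F(\prob,\varepsilon)\to0$ as $\varepsilon\to0$.
\item Each $H(\omega)$ is a self-adjoint operator on a fixed separable Hilbert space, diagonal in some orthonormal basis, with eigenvalues $\lambda_1(\omega)\le\lambda_2(\omega)\le\dots$\,.
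\item $I$ is an open interval, and there is a constant $K\ge0$ such that $\lambda_n(\omega)\in I$ is possible only for $n\le K$.
\item The operators $H(\omega)$ have a common domain $\mathcal{D}$, or a common form domain $\mathcal{D}$. We let $f_u(\omega)$ be the value of the quadratic form of $H(\omega)$ at $u\in\mathcal{D}$.
\item Each $f_u$ is a function of $x=(\omega_\alpha)_{\alpha\in\mathcal{I}_F}\in Q:=\mathcal{C}^{\mathcal{I}_F}$ alone. Put $\one:=(1,\dots,1)$. For some $\gamma>0$, one of the following holds for all $u\in\mathcal{D}$.
\begin{enumerate}[a.]
\item $f_u$ is non-decreasing in each variable, and $f_u(x)\ge f_u(x-t\one)+\gamma t\|u\|^2$ whenever $t\ge0$ and $x,x-t\one\in Q$.
\item $f_u$ is continuous on $Q$ and $C^1$ in its interior, where $\partial_\alpha f_u\ge0$ for all $\alpha$ and $\sum_\alpha\partial_\alpha f_u\ge\gamma\|u\|^2$.
\item $-f_u$ satisfies a.
\item $-f_u$ satisfies b.
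\end{enumerate}
\end{enumerate}

We take $I$ bounded. For unbounded $I$ the estimates of \cite{Sab} already follow from $\tr[\chi_I(H(\omega))]\le K$, and our proof of measurability does not depend on $I$.

\begin{thm}\label{thm:cover}
Under Hypotheses \emph{(C)}, the function $\tr[\chi_I(H(\omega))]$ is $\mathfrak{F}_{\prob}$-measurable and
\[
\overline{\expect}\{\tr[\chi_I(H(\omega))]\}\le K\cdot|\mathcal{I}_F|\cdot s_F\Big(\prob,\frac{|I|}{\gamma}\Big)\,.
\]
\end{thm}

The main theorem dispenses with the covering condition (C.5).

\begin{thm}\label{thm:main}
Assume \emph{(C.1)} to \emph{(C.4)} with $\mathcal{C}=[q_-,q_+]$ and $I=(E_1,E_2)$, $E_2<0$. Let $q>q_+$ and $\zeta\ne0$, and suppose that for all $u\in\mathcal{D}$,
\begin{equation}\label{eq:form}
f_u(\omega)=a(u)-\sum_{\alpha\in\mathcal{I}_F}(q-\omega_\alpha)^\zeta\,b_\alpha(u),\qquad a(u)\ge0,\quad b_\alpha(u)\ge0\,.
\end{equation}
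Then $\tr[\chi_I(H(\omega))]$ is $\mathfrak{F}_{\prob}$-measurable and
\[
\overline{\expect}\{\tr[\chi_I(H(\omega))]\}\le K\cdot|\mathcal{I}_F|\cdot s_F(\prob,\eta),\qquad
\eta:=(q-q_-)\Big(1-\Big(\frac{E_2}{E_1}\Big)^{1/|\zeta|}\Big)\,.
\]
For $\zeta=\pm1$, this reads $\eta=(q-q_-)|I|/|E_1|$.
\end{thm}

In \cite{Sab}, both theorems have $2K$ in place of $K$. The second also has $(q-q_-)(R-1)$ in place of $\eta$, where $R:=(1+|I|/|E_2|)^{1/|\zeta|}$. Since $\eta=(q-q_-)(R-1)/R$ and $R>1$, our statements imply those of \cite{Sab}. Neither of our bounds can be multiplied by a universal constant smaller than $1$; see Section~\ref{sub:sharp}.

Theorem~\ref{thm:cover} goes back to Stollmann \cite{Sto00}, whose lemma was extended to correlated variables in \cite{Chu}. The use of scaling as a substitute for covering comes from \cite{LPPV}, and the observation that a term $a(u)\ge0$ does no harm is Sabri's. We use both. Antichains were used to prove concentration bounds for monotone functions in \cite{AGKW}. Our proof of Lemma~\ref{lem:peel} adapts to measures the partition of a finite weak antichain of $\Z^m$ given by Engel, Mitsis, Pelekis and Reiher \cite[Section 2]{EMPR}. What we add is the observation that this one statement about sets replaces all the auxiliary lemmas behind \cite[Theorems 2.3 and 2.4]{Sab}.

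\section{Applications}\label{sec:app}
The theorems above can be substituted for the abstract theorems used in \cite[Section 3]{Sab}. We indicate the resulting constants in two typical cases.

\subsection{Discrete models}
Let $\Lambda\subset\Z^d$ be finite, $\emptyset\neq G\subseteq\Lambda$, and $H(\omega)=H_1+\sum_{\alpha\in G}\omega_\alpha\delta_\alpha$ on $\ell^2(\Lambda)$, where $\delta_\alpha$ projects onto the site $\alpha$. If (A.2) holds, Theorem~\ref{thm:finite} gives
\[
\expect\{\tr[\chi_I(H(\omega))]\}\le(\pi+2)\,\gamma^{-1}\,|G|\cdot s_F(\prob,|I|)\,.
\]

\subsection{Continuum models}
Assume (C.1) with $\mathcal{C}=[q_-,q_+]$. Let $H(\omega)=H_0+\sum_{\alpha\in\mathcal{I}_F}\omega_\alpha U_\alpha$, where $H_0$ is bounded below with compact resolvent and the $U_\alpha\ge0$ are bounded, with sum $W$. Suppose $q>q_+$ and $E_2<E_q\le\inf\sigma(H_0+qW)$. Then $H(\omega)-E_q$ has the form \eqref{eq:form} with $\zeta=1$, so for $I=(E_1,E_2)$,
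\[
\overline{\expect}\{\tr[\chi_I(H(\omega))]\}\le K\cdot|\mathcal{I}_F|\cdot s_F\Big(\prob,\frac{q-q_-}{E_q-E_1}\,|I|\Big)\,,
\]
where $K$ counts the eigenvalues of $H_0+q_-W$ below $E_2$.

\section{Proofs of the general theorems}

\subsection{Proof of Proposition~\ref{prp:av}}\label{sub:proof1}
\begin{proof}
We may assume $B\ne0$. Let $E$ be the midpoint of $I$, and put $z:=E+i\varepsilon/2$ and $p(t):=\det(A+tB-z)$. In an eigenbasis of $B$ one sees that $\deg p\le\rank B$. If $p(\tau)=0$, then $(A+\tau B)u=zu$ for a unit vector $u$, whence $\im\tau\cdot\langle Bu,u\rangle=\varepsilon/2$. So every zero satisfies $\im\tau\ge\varepsilon/(2\|B\|)$.

For real $\lambda$ we have $\chi_I(\lambda)\le\varepsilon\im\frac{1}{\lambda-z}$. As $B\ge0$, Jacobi's formula for the derivative of a determinant gives, for real $t$,
\begin{equation}\label{eq:poisson}
\tr[B\chi_I(A+tB)]\le\varepsilon\im\tr[B(A+tB-z)^{-1}]=\varepsilon\im\frac{p'(t)}{p(t)}=\varepsilon\sum_{p(\tau)=0}P_\tau(t)\,,
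\end{equation}
where zeros are counted with multiplicity and $P_\tau(t):=\im\frac1{t-\tau}$.

The Poisson kernel $P_\tau$ has Lebesgue integral $\pi$ and satisfies $0<P_\tau\le2\|B\|/\varepsilon$. For $r>0$, the set $\{P_\tau>r\}$ is an interval of some length $\ell(r)$, so it is covered by at most $1+\ell(r)/\varepsilon$ open intervals of length $\varepsilon$. Since $\int_0^\infty\ell(r)\,\dd r=\pi$,
\[
\varepsilon\int P_\tau\,\dd\mu=\varepsilon\int_0^{2\|B\|/\varepsilon}\mu\{P_\tau>r\}\,\dd r\le(2\|B\|+\pi)\,s(\mu,\varepsilon)\,.
\]
Integrating \eqref{eq:poisson} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
\begin{proof}
The matrix $\chi_I(H(\omega))$ is measurable in $\omega$, since $\chi_I$ is a pointwise limit of continuous functions. Take the trace in (A.2), and apply \eqref{eq:cond} and Proposition~\ref{prp:av} to each term, with $B=U_\alpha$ and $t=\omega_\alpha$:
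\[
\gamma\expect\{\tr[\chi_I(H)]\}\le\sum_{\alpha\in\mathcal{I}_F}\expect\{\tr[U_\alpha\chi_I(H)]\}\le(\pi+2C_U)\,s_F(\prob,|I|)\sum_{\alpha\in\mathcal{I}_F}\rank U_\alpha\,.
\]
Finally, $\sum_\alpha\rank U_\alpha\le\#\{(\alpha,j):U_\alpha e_j\ne0\}\le C_{\mathrm{fin}}|J_{\mathrm{eff}}|$.
\end{proof}

\subsection{Sets without separated points}\label{sub:peel}
From now on we assume (C.1) to (C.4) and label $\mathcal{I}_F=\{1,\dots,m\}$. Let $\nu$ be the law of $(\omega_1,\dots,\omega_m)$. It is a Borel measure on $\R^m$ carried by $Q=\mathcal{C}^m$. For $x,y\in\R^m$, put
\[
\gap(x,y):=\min_{1\le j\le m}(y_j-x_j)\,.
\]

\begin{lem}\label{lem:peel}
Let $S\subseteq\R^m$ be closed and $\eta\ge0$. If $\gap(x,y)\le\eta$ for all $x,y\in S$, then $\nu(S)\le m\cdot s_F(\prob,\eta)$.
\end{lem}
\begin{proof}
Let $h_1,\dots,h_m$ be the standard basis of $\R^m$, and define
\[
S_0:=S,\qquad S_j:=S_{j-1}\cap\big(S_{j-1}+(\eta,\infty)\,h_j\big)\,.
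\]
These sets are $\sigma$-compact, hence Borel. A point $y\in S_m\subseteq S$ would have the form $x+\sum_jt_jh_j$ with $x\in S$ and all $t_j>\eta$, contrary to the hypothesis. So $S_m=\emptyset$, and $S$ is the union of the $m$ sets $D_j:=S_{j-1}\setminus S_j$.

Two points of $D_j$ on a line parallel to $h_j$ are at most $\eta$ apart, since otherwise the upper one would belong to $S_j$. Each section of $D_j$ in this direction thus lies in a closed interval of length $\eta$. Covering its two endpoints by open intervals of length $\varepsilon$, we get from \eqref{eq:cond}
\[
\nu(D_j)\le s_F(\prob,\eta)+2s_F(\prob,\varepsilon)\,.
\]
Let $\varepsilon\to0$ and sum over $j$.
\end{proof}

In both remaining theorems $f_u$ is a function on $Q$. So is $\lambda_n$, by the min-max formula
\[
\lambda_n(x)=\min_{\substack{L\subseteq\mathcal{D}\\ \dim L=n}}\ \max_{\substack{u\in L\\ \|u\|=1}}f_u(x)\,.
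\]
The formula also shows that for $x,y\in Q$, $\rho>0$ and $c\in\R$,
\begin{equation}\label{eq:compare}
f_u(y)\ge\rho f_u(x)+c\ \text{ for all unit }u\in\mathcal{D}\quad\Longrightarrow\quad\lambda_n(y)\ge\rho\lambda_n(x)+c\,.
\end{equation}
Call $\lambda:Q\to\R$ \emph{increasing} if $\gap(x,y)>0$ implies $\lambda(x)\le\lambda(y)$, and \emph{monotone} if $\lambda$ or $-\lambda$ is increasing.

\begin{lem}\label{lem:wegner}
If every $\lambda_n$ is monotone, then $\tr[\chi_I(H(\omega))]$ is $\mathfrak{F}_{\prob}$-measurable. If in addition there is $\eta\ge0$ such that $\lambda_n(x),\lambda_n(y)\in I$ implies $\gap(x,y)\le\eta$, then
\[
\overline{\expect}\{\tr[\chi_I(H(\omega))]\}\le K\cdot m\cdot s_F(\prob,\eta)\,.
\]
\end{lem}
\begin{proof}
Let $\lambda$ be increasing, $c\in\R$, $A:=\{\lambda>c\}$ and $B:=Q\setminus A$. Then $\gap\le0$ on $A\times B$, hence on $\overline{A}\times\overline{B}$. Lemma~\ref{lem:peel} with $\eta=0$ gives $\nu(\overline{A}\cap\overline{B})=0$. The set $A$ differs from the Borel set $Q\cap\overline{A}$ only within this null set. Thus every $\lambda_n$ is $\mathfrak{F}_{\prob}$-measurable, and so is $\tr[\chi_I(H)]=\sum_{n\le K}\chi_I(\lambda_n)$.

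For the bound, apply Lemma~\ref{lem:peel} to the closure of $\lambda_n^{-1}(I)$ for each $n\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
\begin{proof}
Let $x,y\in Q$ with $t:=\gap(x,y)>0$, and let $\|u\|=1$. In case a, the point $y-t\one$ lies coordinatewise between $x$ and $y$, hence in $Q$, and
\[
f_u(y)\ge f_u(y-t\one)+\gamma t\ge f_u(x)+\gamma t\,.
\]
In case b, the open segment from $x$ to $y$ lies in the interior of $Q$. For some point $\xi$ on it, $f_u(y)-f_u(x)=\sum_j(y_j-x_j)\,\partial_jf_u(\xi)\ge\gamma t$. In both cases \eqref{eq:compare} yields $\lambda_n(y)\ge\lambda_n(x)+\gamma t$. In cases c and d we obtain likewise $\lambda_n(x)\ge\lambda_n(y)+\gamma t$.\footnote{The alternative in (C.5) may even depend on $u$. The quadratic form $u\mapsto f_u(y)-f_u(x)$ then vanishes at no unit vector, so it has a constant sign. Hence either all $u$ fall under a or b, or all fall under c or d.}

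So $\lambda_n$ is monotone, and $\lambda_n(x),\lambda_n(y)\in I$ forces $t<|I|/\gamma$. Now apply Lemma~\ref{lem:wegner}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof4}
\begin{proof}
All $f_u$ increase in each variable if $\zeta>0$, and decrease if $\zeta<0$. By \eqref{eq:compare}, each $\lambda_n$ is monotone. Suppose that $\lambda_n(x),\lambda_n(y)\in I$ and $t:=\gap(x,y)>0$. For every $j$,
\[
0<\frac{q-y_j}{q-x_j}=1-\frac{y_j-x_j}{q-x_j}\le1-\frac{t}{q-q_-}\,.
\]
Put $\rho:=\big(1-\frac{t}{q-q_-}\big)^{|\zeta|}\in(0,1)$. If $\zeta>0$, then $(q-y_j)^\zeta\le\rho\,(q-x_j)^\zeta$. Since $b_j(u)\ge0$ and $a(u)\ge\rho\,a(u)$, it follows that $f_u(y)\ge\rho f_u(x)$. Hence, by \eqref{eq:compare},
\[
E_2>\lambda_n(y)\ge\rho\,\lambda_n(x)>\rho E_1\,.
\]
If $\zeta<0$, then $(q-x_j)^\zeta\le\rho\,(q-y_j)^\zeta$, and the same chain holds with $x$ and $y$ exchanged. In either case $\rho>E_2/E_1$, because $E_1<0$. This says exactly that $t<\eta$, and Lemma~\ref{lem:wegner} completes the proof.
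\end{proof}

\section{Appendix}

\subsection{Sharpness}\label{sub:sharp}
Let $\omega_1,\dots,\omega_m$ be independent and uniform on $[0,1]$, let $H(\omega)=(\max_j\omega_j)\,\mathrm{Id}$ on $\mathbb{C}^K$, and let $I=(1-\varepsilon,1)$. Then (C.5.a) holds with $\gamma=1$. The two sides in Theorem~\ref{thm:cover} are $K(1-(1-\varepsilon)^m)$ and $Km\varepsilon$, and their ratio tends to $1$ as $\varepsilon\to0$.

For Theorem~\ref{thm:main}, take one variable $\omega$, uniform on $[q_-,q_+]$, and $H(\omega)=-(q-\omega)^\zeta$ on $\mathbb{C}$ with $\zeta>0$. If $E_1=-(q-q_-)^\zeta$, then $H(\omega)\in I$ if and only if $q_-<\omega<q_-+\eta$. The bound is thus an equality.

\subsection{The constant in finite dimensions}\label{sub:const}
Let $\Pi_\alpha$ be the orthogonal projection onto the span of those $e_j$ with $U_\alpha e_j\ne0$. Then $U_\alpha=\Pi_\alpha U_\alpha\Pi_\alpha\le C_U\Pi_\alpha$, so $W\le C_UC_{\mathrm{fin}}$. Unless $\chi_I(H(\omega))=0$ almost surely, in which case there is nothing to prove, (A.2) forces $\gamma\le C_UC_{\mathrm{fin}}$. For $C_U\ge\pi/4$ we conclude that
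\[
(\pi+2C_U)\,\gamma^{-1}C_{\mathrm{fin}}\le6\gamma^{-1}C_UC_{\mathrm{fin}}\le6\gamma^{-2}C_U^2C_{\mathrm{fin}}^2\,,
\]
which recovers \cite[Theorem 2.2]{Sab}.

To see that this constant fails for small $C_U$, let $\omega$ be uniform on $[0,1]$, $H(\omega)=c\,\omega$ on $\mathbb{C}$ and $I=(0,c)$, with $0<c<1/6$. Then $\gamma=C_U=c$ and $C_{\mathrm{fin}}=|J_{\mathrm{eff}}|=1$. The expected trace is $1$, whereas the bound stated in \cite{Sab} is $6c<1$.

Finally, if $I$ is a single point, our proof gives Theorem~\ref{thm:finite} with $s_F(\prob,\varepsilon)$ on the right for every $\varepsilon>0$. One may pass to $\varepsilon=0$ when $s_F(\prob,\varepsilon)\to0$, but not in general, as a deterministic $\omega$ shows.

\begin{thebibliography}{99}

\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields \textbf{143} (2009), 219--238.

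\bibitem{Chu} V.~Chulaevsky (Tchoulaevski), \emph{A simple extension of Stollmann's lemma to correlated potentials}, arXiv:0705.2873.

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop, \emph{Some remarks on spectral averaging and the local density of states for random Schr\"odinger operators on $L^2(\R^d)$}, arXiv:2010.02679.

\bibitem{CHK} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, \emph{An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators}, Duke Math. J. \textbf{140} (2007), 469--498.

\bibitem{Dud} R.~M.~Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{EMPR} K.~Engel, T.~Mitsis, C.~Pelekis and C.~Reiher, \emph{Projection inequalities for antichains}, arXiv:1812.06496.

\bibitem{LPPV} D.~Lenz, N.~Peyerimhoff, O.~Post and I.~Veseli\'c, \emph{Continuity of the integrated density of states on random length metric graphs}, Math. Phys. Anal. Geom. \textbf{12} (2009), 219--254.

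\bibitem{Sab} M.~Sabri, \emph{Some abstract Wegner estimates with applications}, arXiv:1212.1903. Statements and numbering refer to the version dated July 9, 2013.

\bibitem{Sim} B.~Simon, \emph{Spectral averaging and the Krein spectral shift}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1409--1413.

\bibitem{Sto00} P.~Stollmann, \emph{Wegner estimates and localization for continuum Anderson models with some singular distributions}, Arch. Math. \textbf{75} (2000), 307--311.

\bibitem{Sto10} P.~Stollmann, \emph{From uncertainty principles to Wegner estimates}, Math. Phys. Anal. Geom. \textbf{13} (2010), 145--157; erratum, arXiv:1210.4288.

\bibitem{W} F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
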